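\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newcounter{lemmacounter}
\newcounter{thmcounter}
\newtheorem{lemma}[lemmacounter]{Lemma}
\newtheorem{corollary}[thmcounter]{Corollary}
\newtheorem{theorem}[thmcounter]{Theorem}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IGm}{\mathbb{G}_m}
\newcommand{\IQbar}{\overline{\IQ}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Runge's Theorem for General Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1,\ldots,F_q$ be general forms on $\IP^n$. We show that the total
proximity of an algebraic point $x$ to their zero sets, taken over a set of
places $S$, is at most $(\#S+135n)h(x)+c(1+h(F))$. There is no exceptional
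subvariety. The constant $c$ is effective and depends neither on $S$ nor on
the number field. The coefficient of $h(x)$ is optimal up to the value
$135$. We also prove that the $S$-integral points on the complement of the
$q$ hypersurfaces, taken over all number fields and all $S$ with
$\#S\le q-2n+1$, are finite in number. This condition is best possible.
Without the generality hypothesis one needs $\#S<q/n$.
\end{abstract}
\keywords{Heights, Runge's Theorem, integral points, volume of a divisor}
\subjclass[2020]{Primary: 11G50, secondary: 11D41, 11J97, 14C20, 14G05}
\maketitle

\section{Introduction}

Let $n\ge 2$ and let $F=(F_1,\ldots,F_q)$ be a tuple of forms in
$X_0,\ldots,X_n$ of degrees $d_1,\ldots,d_q\ge 1$ with coefficients in a
number field $K$. The height $h(x)$ of a point $x\in\IP^n(K)$ with
$F_j(x)\ne0$ is essentially a sum of local terms which measure how close $x$
is to the hypersurface $F_j=0$. We ask how much of these $q$ sums can be
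carried by a small number of places.

For a place $v$ of $K$ let $|\cdot|_v$ extend a standard absolute value of
$\IQ$, and put $n_v=[K_v:\IQ_v]/[K:\IQ]$. On vectors and polynomials
$|\cdot|_v$ is the maximum over the coordinates or coefficients. So
$h(x)=\sum_v n_v\log|x|_v$, and we set
$h(F)=\sum_v n_v\log\max\{1,|F_1|_v,\ldots,|F_q|_v\}$. With
$N_j=\binom{n+d_j}{n}$ we define
\begin{equation*}
\lambda_{j,v}(x)=\frac{n_v}{d_j}
\log\frac{\max\{1,|N_j|_v\}\,|F_j|_v\,|x|_v^{d_j}}{|F_j(x)|_v}\ \ge 0 .
\end{equation*}
The product formula gives
\begin{equation}
\label{eq:decomp}
h(x)\le\sum_v\lambda_{j,v}(x)\le h(x)+h(F)+\log N_j .
\end{equation}

Say the hypersurfaces are in general position. At a given place $x$ can be
close to at most $n$ of them. So the places in a finite set $S$ contribute
at most $n\,\#S\,h(x)+O(1)$ to the sum of all $\lambda_{j,v}(x)$. This
observation is the basis of Runge's method in higher dimension. Our main
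result is that for general $F$ the product $n\,\#S$ can be replaced by a sum.

\begin{theorem}
\label{thm:main}
There are a non-zero polynomial $\Delta$ over $\IZ$ in the coefficients of
$F$ and a constant $c$, both effectively computable from $n,d_1,\ldots,d_q$,
with the following property. Let $K$ be a number field, let $S$ be a finite
set of places of $K$, and let $F$ be defined over $K$ with $\Delta(F)\ne0$.
Then
\begin{equation}
\label{eq:main}
\sum_{j=1}^q\sum_{v\in S}\lambda_{j,v}(x)\le(\#S+135n)\,h(x)+c\,(1+h(F))
\end{equation}
for all $x\in\IP^n(K)$ with $F_1(x)\cdots F_q(x)\ne0$.
\end{theorem}

If $K$, $S$, and $F$ are fixed, then the Subspace Theorem of Evertse and
Ferretti \cite{EF} yields the coefficient $n+1+\epsilon$, but ineffectively
and only outside a proper Zariski closed set. Effective forms of Vojta's
Conjecture for points of bounded degree were recently announced by Alp\"oge
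and a collaborator and by OpenAI \cite{OAI}. Applied to our situation they
involve the discriminant of $K$ and the norms of the places in $S$. Theorem
\ref{thm:main} puts no restriction on these quantities, and we do not use
the announced results.

Some hypothesis such as $\Delta(F)\ne0$ is necessary. We will see in Section
\ref{sec:runge} that the coefficient $n\,\#S$ is attained by certain
hyperplanes in general position. We will also see that $135n$ cannot be
replaced by a number less than $2n-2$, whatever $\Delta$ is. As
(\ref{eq:main}) has no exceptional set, it can be restricted to any
subvariety. In particular, it applies with $135(2n+1)$ to any smooth
projective variety of dimension $n$ embedded in $\IP^{2n+1}$.

The following consequence for integral points is immediate. We write
$\mathcal O_S$ for the ring of $S$-integers; this notation presupposes that
$S$ contains the infinite places.

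\begin{corollary}
\label{cor:integral}
Let $K,S,F,$ and $c$ be as in Theorem \ref{thm:main}. Suppose that $F$ has
coefficients in $\mathcal O_S$ and that $\#S<q-135n$. If
$x\in\mathcal O_S^{n+1}$ and $F_1(x)\cdots F_q(x)\in\mathcal O_S^\times$,
then $h(x)\le c\,(1+h(F))$.
\end{corollary}

For instance, let $F$ have integer coefficients and $\Delta(F)\neq 0$. If
$x\in\IZ^{n+1}$ has height greater than $c\,(1+h(F))$, then
$F_1(x)\cdots F_q(x)$ is zero or has at least $q-135n-1$ distinct prime
divisors.

Let us outline the proof of Theorem \ref{thm:main}. A point violating
(\ref{eq:main}) determines a weight vector at each place in $S$. In Section
\ref{sec:construction} we construct an auxiliary form which vanishes to high
order with respect to all these weights. Comparing the total number of
conditions with the number of unknowns would lose too much in $n$. Instead
we treat one place at a time, let the degree vary, and keep track of a
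capacity attached to the remaining linear system. This device is modeled on
Gurvits's capacity of a polynomial \cite{Gurvits}. The filtrations we use go
back to Corvaja and Zannier \cite{CZ} and Autissier \cite{Autissier}. The
auxiliary form may vanish at $x$, and differentiating it in
$X_0,\ldots,X_n$ destroys too much of the vanishing. So in Section
\ref{sec:multiplicity} we differentiate in the coefficients of $F$ as well,
along vector fields that preserve all $q$ hypersurfaces. Such vector fields
come from work on hyperbolicity by Voisin \cite{Voisin} and Siu \cite{Siu},
and by Pacienza and Rousseau \cite{PR} in the logarithmic case. This step
merely doubles the degree. The product formula finishes the proof in Section
\ref{sec:completion}.

Runge \cite{Runge} showed that a plane curve has finitely many integer
points if its points at infinity form at least two Galois orbits. Building
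on work of Sprind\v{z}uk, Bombieri \cite{Bombieri} obtained finiteness over
all pairs $(K,S)$ at once, provided $\#S$ is less than the number of
orbits. Habegger \cite{HabQuasi} derived a bound for Runge's Theorem which
is linear in the height of the equation from an explicit quasi-equivalence
of heights. In dimension $n$, Levin \cite{Levin08} proved finiteness on the
complement of $q$ ample divisors in general position if $n\,\#S<q$; see Le
Fourn \cite{LeFourn} for a variant. For fixed $K$ and $S$, linear forms in
logarithms lower the factor $n$ to $n-1$ in some situations
\cite{Levin14,Mello}. These conditions are multiplicative, whereas the one
in Corollary \ref{cor:integral} is additive.

If one only asks for finiteness, then the optimal condition can be
determined exactly. Here the main tool is Habegger's Bounded Height Theorem
\cite{HabBHC}.

\begin{theorem}
\label{thm:runge}
Let $V\subseteq\IP^m$ be a smooth irreducible closed subvariety over
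$\IQbar$ of dimension $n\ge1$, and let $q\ge2n$. In the space of $q$-tuples
of hypersurfaces in $\IP^m$ of degrees $d_1,\ldots,d_q$ there is a Zariski
open and dense subset with the following property. Suppose
$F_1,\ldots,F_q$ are forms over $\IQbar$ that define a member of it. Then
\begin{equation*}
\bigcup_{\substack{K,\,S\\ \#S\le q-2n+1}}
\bigl\{[x]\in V : x\in K^{m+1}\text{ and }
F_1(x),\ldots,F_q(x)\in\mathcal O_S^\times\bigr\}
\end{equation*}
is finite. For hyperplanes in $V=\IP^n$ the statement becomes false if
$q-2n+1$ is replaced by $q-2n+2$.
\end{theorem}

For $n=1$ we recover Bombieri's condition $\#S<q$.

We do not know the best constant in place of $135$. Nor have we made
$\Delta$ and $c$ explicit. It would be desirable to bound $c$ by a
polynomial in $q$ and the degrees when $n$ is fixed, as \cite{HabQuasi} does
for plane curves.

\section{Construction of the Auxiliary Form}
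\label{sec:construction}

In this section $F_1,\ldots,F_q\in\IC[X_0,\ldots,X_n]$ are forms of degrees
$d_1,\ldots,d_q$ such that any $n+1$ or fewer of them form a regular
sequence. We let $\IN=\{0,1,2,\ldots\}$ and write
$F^\alpha=F_1^{\alpha_1}\cdots F_q^{\alpha_q}$ for $\alpha\in\IN^q$.

A \emph{weight} is a vector $t=(t_1,\ldots,t_q)$ of rational numbers in
$[0,1]$ such that $|t|=t_1+\cdots+t_q>1$. Its support is the set of $j$ with
$t_j>0$. For $\gamma\ge0$ we define the ideal
\begin{equation*}
I(t,\gamma)=\Bigl(F^\alpha:\ \sum_j t_jd_j\alpha_j\ge\gamma\Bigr).
\end{equation*}
Its saturation $I^*(t,\gamma)$ consists of all $\Phi$ such that
$X_0^\nu\Phi,\ldots,X_n^\nu\Phi\in I(t,\gamma)$ for some $\nu$. If $W\ne0$
is a finite dimensional space of forms and $I$ is an ideal, we set
\begin{equation*}
\rho(W,I)=1-\frac{\dim W\cap I}{\dim W}.
\end{equation*}

The first lemma reduces the cost of a weighted vanishing condition to the
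cost of conditions in codimension two.

\begin{lemma}
\label{lem:weights}
Let $W_k\ne0$ be finite dimensional spaces of forms, where $k$ runs through
an infinite set of positive integers. Suppose that
\begin{equation}
\label{eq:pairs}
\limsup_{k\to\infty}
\rho\Bigl(W_k,\bigl(F_j^{\lceil ka/d_j\rceil},
F_l^{\lceil kb/d_l\rceil}\bigr)\Bigr)\le ab
\end{equation}
for all $j\ne l$ and all real $a,b>0$. If $t$ is a weight whose support has
at most $n$ elements and if $\gamma>0$, then
\begin{equation*}
\limsup_{k\to\infty}\rho(W_k,I(t,k\gamma))\le
\frac{27\gamma^2}{4(|t|^2-1)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $J$ be the support of $t$. For $U\subseteq\IN^J$ with $U+\IN^J=U$ let
$I_U$ be the ideal generated by the $F^\alpha$ with $\alpha\in U$. The $F_j$
with $j\in J$ form a homogeneous regular sequence. So they are algebraically
independent and $\IC[X_0,\ldots,X_n]$ is free over the algebra they
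generate. It follows that
\begin{equation}
\label{eq:monomial}
I_U\cap I_{U'}=I_{U\cap U'} .
\end{equation}

Fix $k$ and attach to $\alpha\in\IN^J$ the numbers $y_j=d_j\alpha_j/k$. Let
$B$ be the finite set of $\alpha$ with $\sum_j t_jy_j<\gamma$. We list its
elements as $\alpha^{(1)},\ldots,\alpha^{(r)}$ in such a way that this sum
is non-decreasing. The sets
$U_i=\IN^J\ssm\{\alpha^{(1)},\ldots,\alpha^{(i)}\}$ satisfy
$U_i+\IN^J=U_i$. The spaces $W^i=W_k\cap I_{U_i}$ decrease from $W^0=W_k$ to
$W^r=W_k\cap I(t,k\gamma)$. Let $\mu_k$ be the measure on $B$ that gives
$\alpha^{(i)}$ the mass $\dim(W^{i-1}/W^i)/\dim W_k$. Its total mass is
$\mu_k(B)=\rho(W_k,I(t,k\gamma))$.

We claim that
\begin{equation}
\label{eq:measure}
\mu_k(B\ssm U)\le\rho(W_k,I_U)
\end{equation}
for all $U$ as above. Put $W'=W_k\cap I_U$. If $\alpha^{(i)}\notin U$, then
$U\cap U_{i-1}=U\cap U_i$, and (\ref{eq:monomial}) gives
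$W'\cap W^{i-1}=W'\cap W^i$. Hence
$W^{i-1}/W^i\cong(W^{i-1}+W')/(W^i+W')$. The dimensions of the latter
quotients add up to at most $\dim W_k/W'$, and the claim follows.

By (\ref{eq:pairs}) and (\ref{eq:measure}) we have
$\limsup_k\mu_k\{y_j<a,\ y_l<b\}\le ab$ for $j\ne l$ in $J$. Write
$z_+=\max\{0,z\}$. We integrate over $0<a<u$ and $0<b<u'$. As
$\mu_k(B)\le1$, Fatou's Lemma yields
\begin{equation}
\label{eq:moment}
\limsup_{k\to\infty}\int(u-y_j)_+(u'-y_l)_+\,d\mu_k\le\frac{u^2u'^2}{4}.
\end{equation}

Since all $t_j\le1$, we can split $J$ into two parts $J_1$ and $J_2$ such
that the sums $T_i=\sum_{j\in J_i}t_j$ differ by at most $1$. Then
$4T_1T_2\ge|t|^2-1>0$. Put $u_i=3\gamma/(2T_i)$ and
$Y_i=\sum_{j\in J_i}t_jy_j$. On $B$ we have $Y_1,Y_2\ge0$ and
$Y_1+Y_2<\gamma$, so
\begin{equation*}
\frac{3\gamma^2}{4}\le
\Bigl(\frac{3\gamma}2-Y_1\Bigr)\Bigl(\frac{3\gamma}2-Y_2\Bigr)
\le\sum_{j\in J_1}\sum_{l\in J_2}t_jt_l\,(u_1-y_j)_+(u_2-y_l)_+ .
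\end{equation*}
We integrate against $\mu_k$ and apply (\ref{eq:moment}) to get
\begin{equation*}
\limsup_{k\to\infty}\mu_k(B)\le
\frac{4}{3\gamma^2}\,T_1T_2\,\frac{u_1^2u_2^2}{4}
=\frac{27\gamma^2}{16T_1T_2}\le\frac{27\gamma^2}{4(|t|^2-1)}.
\qedhere
\end{equation*}
\end{proof}

Next we show that (\ref{eq:pairs}) holds in a suitable degree, regardless of
which vanishing conditions have already been imposed.

Let $\pi:Y\to\IP^n$ be a birational morphism from a smooth projective
variety, let $H$ be the pull-back of a hyperplane, and let $G$ be an
effective $\IQ$-divisor on $Y$. From now on $k$ runs through the factorials.
For $N\in\IZ$ let $W_k(N)$ be the space consisting of $0$ and of the forms
$\Phi$ of degree $N$ with $\pi^*\dv\Phi\ge kG$. For real $z$ we set
\begin{equation*}
f(z)=f_G(z)=\vol(zH-G).
\end{equation*}

We recall some properties of the volume from Lazarsfeld's book, see Theorem
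2.2.44, Example 11.4.7, and Theorem 11.4.9 in \cite{Laz}. The function $f$
is continuous and non-decreasing. It vanishes for $z\le0$, is at most $z^n$
for $z\ge0$, and is positive for large $z$. Its logarithm is concave where
$f$ is positive. Finally, if $N_k/k\to z$ then
\begin{equation}
\label{eq:volume}
n!\,k^{-n}\dim W_k(N_k)\longrightarrow f(z).
\end{equation}
Indeed, this holds if $z$ is rational and $N_k=kz$. The general case follows
because $f$ is continuous and $\dim W_k(N)$ is non-decreasing in $N$.

We define the \emph{capacity} of $G$ to be
\begin{equation*}
\capa(G)=\max_{z}f_G(z)\exp(-z)>0 .
\end{equation*}

\begin{lemma}
\label{lem:pairs}
If the maximum is attained at $z$, then the spaces
$W_k=W_k(\lfloor kz\rfloor)$ are non-zero for large $k$ and satisfy
(\ref{eq:pairs}).
\end{lemma}

\begin{proof}
Let $N$ be an integer and consider pairs $(g,g')$ of coprime forms of fixed
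degrees $A,B\ge1$. They form an irreducible variety. The part of degree $N$
of the ideal $(g,g')$ has the same dimension for all such pairs. Therefore
$\dim W_k(N)\cap(g,g')$ is upper semicontinuous, and it attains its minimum
at a general pair.

For a general pair, $\pi^*\dv g$ and $\pi^*\dv g'$ contain no component of
$G$. So the subspaces $gW_k(N-A)$ and $g'W_k(N-B)$ of $W_k(N)\cap(g,g')$
intersect in $gg'W_k(N-A-B)$. We conclude that
\begin{equation*}
\dim W_k(N)\cap(g,g')\ge
\dim W_k(N-A)+\dim W_k(N-B)-\dim W_k(N-A-B)
\end{equation*}
for \emph{every} coprime pair.

Now let $N/k\to w$, $A/k\to a$, and $B/k\to b$, where $w$ is real and
$a,b>0$. By (\ref{eq:volume}) the codimension of $W_k(N)\cap(g,g')$ in
$W_k(N)$ is at most $(D+o(1))k^n/n!$, where
\begin{equation*}
D=f(w)-f(w-a)-f(w-b)+f(w-a-b).
\end{equation*}
In particular $D\ge0$ for all $w,a,b$. So $f$ is convex.

We take $w=z$. By the choice of $z$ we have $f(z+u)\le f(z)\exp(u)$ for all
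$u>0$. Convexity gives
\begin{equation*}
\frac{f(z)-f(z-a)}{a}\le\lim_{u\to0^+}\frac{f(z+u)-f(z)}{u}\le f(z),
\end{equation*}
and the same holds for $b$. Log-concavity gives
$f(z)f(z-a-b)\le f(z-a)f(z-b)$. Hence
\begin{equation*}
D\le\frac{(f(z)-f(z-a))(f(z)-f(z-b))}{f(z)}\le ab\,f(z).
\end{equation*}
The two forms in (\ref{eq:pairs}) are coprime, so the lemma follows from
(\ref{eq:volume}).
\end{proof}

We can now construct the auxiliary form.

\begin{lemma}
\label{lem:aux}
Let $t^{(1)},\ldots,t^{(s)}$ be weights with
$\sum_{i}(|t^{(i)}|-1)\ge134n$. There exist a form $\Phi\ne0$ of some degree
$N$ and rational numbers $c_1,\ldots,c_s\ge0$ such that
\begin{equation}
\label{eq:aux}
\Phi\in I^*(t^{(i)},c_i)\ \text{ for all } i
\quad\text{and}\quad c_1+\cdots+c_s>2N .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the support of some $t^{(i)}$ has more than $n$ elements.
The corresponding forms have no common zero in $\IP^n$, so
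$1\in I^*(t^{(i)},1)$. We take $\Phi=1$, $c_i=1$, and $c_l=0$ for $l\ne i$.
From now on all supports have at most $n$ elements.

Put $e_i=|t^{(i)}|-1$, $E=e_1+\cdots+e_s$, and $\gamma_i=e_i/20$. Fix an
integer $M\ge1$ such that $M\gamma_i/(t^{(i)}_jd_j)$ is an integer whenever
$t^{(i)}_j>0$. Let $\mathfrak b_i$ be the ideal sheaf on $\IP^n$ generated
by the forms
\begin{equation*}
F_j^{M\gamma_i/(t_j^{(i)}d_j)}\in I(t^{(i)},M\gamma_i)
\qquad\text{with } t^{(i)}_j>0 .
\end{equation*}
We choose $\pi:Y\to\IP^n$ as above such that
$\mathfrak b_i\mathcal O_Y=\mathcal O_Y(-MD_i)$ with effective
$\IQ$-divisors $D_i$. Then
$\pi^*\dv F_j\ge(t^{(i)}_jd_j/\gamma_i)D_i$ for all $i$ and $j$. Therefore
\begin{equation}
\label{eq:pullback}
\pi^*\dv\Phi\ge kD_i\quad\text{for all non-zero forms }
\Phi\in I(t^{(i)},k\gamma_i).
\end{equation}

Let $G_0=0$ and let $G_i$ be the coefficientwise maximum of $G_{i-1}$ and
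$D_i$. Say the capacity of $G_{i-1}$ is attained at $z$. We apply Lemma
\ref{lem:pairs} to $G_{i-1}$ and then Lemma \ref{lem:weights} to $t^{(i)}$
and $\gamma_i$. With (\ref{eq:volume}) and (\ref{eq:pullback}) we find
$f_{G_i}(z)\ge(1-p_i)f_{G_{i-1}}(z)$, where
\begin{equation*}
p_i=\frac{27\gamma_i^2}{4e_i(e_i+2)}=\frac{\kappa e_i}{e_i+2}
\quad\text{and}\quad\kappa=\frac{27}{1600}.
\end{equation*}
Hence $\capa(G_i)\ge(1-p_i)\capa(G_{i-1})$. Observe that
\begin{equation*}
\frac1{1-p_i}=1+\frac{\kappa e_i}{(1-\kappa)e_i+2}
\le\exp\Bigl(\frac{\kappa e_i}2\Bigr).
\end{equation*}
On multiplying over all $i$ we obtain
$\capa(G_s)\ge\capa(0)\exp(-\kappa E/2)$.

Now let the capacity of $G_s$ be attained at $z$. We have $f_0(w)=w^n$ for
$w\ge0$, so $(z/3)^n\le\capa(0)\exp(z/3)$. Thus
\begin{equation*}
\capa(0)\exp\Bigl(-\frac{\kappa E}2\Bigr)\le\capa(G_s)\le z^n\exp(-z)
\le3^n\capa(0)\exp\Bigl(-\frac{2z}3\Bigr).
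\end{equation*}
We take logarithms and find
\begin{equation*}
2z\le3n\log3+\frac{81}{3200}E<\frac{E}{20}=\gamma_1+\cdots+\gamma_s .
\end{equation*}
The strict inequality holds because $E\ge134n$ and
$134\cdot79/3200>3.3>3\log3$.

As $f_{G_s}(z)>0$, there are a multiple $k$ of $M$ and a form $\Phi_0\ne0$
of degree $\lfloor kz\rfloor$ with $\pi^*\dv\Phi_0\ge kD_i$ for all $i$. On
each standard affine chart $\Phi_0$ is then integral over
$\mathfrak b_i^{k/M}$, see Section 9.6.A in \cite{Laz}. The equations of
integral dependence provide $u_0$ such that $\Phi_0^u$ lies in
$\mathfrak b_i^{(u-u_0)k/M}$ on each chart, for all $i$ and all $u\ge u_0$.
So $\Phi=\Phi_0^u$ lies in $I^*(t^{(i)},c_i)$ with $c_i=(u-u_0)k\gamma_i$.
Its degree is at most $ukz$. Hence (\ref{eq:aux}) holds for large $u$.
\end{proof}

\section{Multiplicity Estimates}
\label{sec:multiplicity}

We pass to the universal forms
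\begin{equation*}
\mathbf F_j=\sum_{|\beta|=d_j}A_{j,\beta}X^\beta\in\IQ[A,X],
\end{equation*}
whose coefficients $A_{j,\beta}$ are independent unknowns. In this section
and the next, $I(t,\gamma)$ and $I^*(t,\gamma)$ denote the ideals of
$\IQ[A,X]$ that are defined as before using the $\mathbf F_j$. If
$\Phi\in\IQ[A,X]$, then $\Phi(F,X)$ is obtained by substituting the
coefficients of $F$ for $A$.

\begin{lemma}
\label{lem:universal}
Under the hypothesis of Lemma \ref{lem:aux} there exist a non-zero
$\Phi\in\IZ[A,X]$, homogeneous of some degree $N$ in $X$, and rational
numbers $c_1,\ldots,c_s\ge0$ that satisfy (\ref{eq:aux}).
\end{lemma}

\begin{proof}
We embed $\IQ(A)$ in $\IC$. Any $n+1$ or fewer of the $\mathbf F_j$ form a
regular sequence, so Lemma \ref{lem:aux} applies. For fixed $N,\nu,$ and
$c_i$, the conditions $X_l^\nu\Phi\in I(t^{(i)},c_i)$ are linear in $\Phi$
and defined over $\IQ(A)$. They have a non-zero solution over $\IC$, hence
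also over $\IQ(A)$. We multiply it by an element of $\IZ[A]$ that clears the
denominators in $\Phi$ and in the identities expressing these conditions.
\end{proof}

Let $\Theta$ be the finite set of the following derivations of $\IQ[A,X]$.
Here $0\le i,l\le n$ and $1\le j\le q$, and
$\epsilon_0,\ldots,\epsilon_n$ is the standard basis of $\IZ^{n+1}$.
\begin{enumerate}
\item[(a)] The derivations
$X_i\,\partial/\partial X_l-\sum_{j,\beta}L_{j,\beta}\,
\partial/\partial A_{j,\beta}$, where the linear forms
$L_{j,\beta}\in\IZ[A]$ are given by
$X_i\,\partial\mathbf F_j/\partial X_l=\sum_\beta L_{j,\beta}X^\beta$.
\item[(b)] The derivations
$X_i\,\partial/\partial A_{j,\beta+\epsilon_l}
-X_l\,\partial/\partial A_{j,\beta+\epsilon_i}$ with $|\beta|=d_j-1$.
\item[(c)] The derivations
$\sum_\beta A_{j,\beta}\,\partial/\partial A_{j,\beta}$.
\end{enumerate}

\begin{lemma}
\label{lem:fields}
\begin{enumerate}
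\item[(i)] Each $\theta\in\Theta$ maps $I^*(t,\gamma)$ to itself. It
preserves homogeneity in $X$ and raises the degree in $X$ by at most $1$.
\item[(ii)] Let $(F,x)$ be a point of the affine space with coordinates
$(A,X)$ such that $F_1(x)\cdots F_q(x)\ne0$. Then the elements of $\Theta$
span the tangent space at $(F,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivations in (a) and (b) annihilate all $\mathbf F_j$. Those in (c)
map each $\mathbf F_j$ to itself or to $0$. So $\theta$ preserves
$I(t,\gamma)$. If $X_l^\nu\Phi\in I(t,\gamma)$, then
\begin{equation*}
X_l^{\nu+1}\theta(\Phi)=\theta(X_l^{\nu+1}\Phi)
-(\nu+1)\theta(X_l)X_l^\nu\Phi\in I(t,\gamma).
\end{equation*}
So $\theta$ preserves the saturation too. The remaining assertions in (i)
are clear.

For part (ii) we identify the tangent directions belonging to the
coefficients of $\mathbf F_j$ with the forms of degree $d_j$. At $(F,x)$ the
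derivations in (b) become the forms $X^\beta(x_iX_l-x_lX_i)$. These span the
hyperplane of all forms that vanish at $x$. The derivation in (c) becomes
$F_j$, which is not in this hyperplane. So (b) and (c) span all directions
in $A$. As $x\ne0$, the derivations in (a) span all directions in $X$ modulo
those in $A$.
\end{proof}

\begin{lemma}
\label{lem:zero}
Let $\Phi\in\IQ[A,X]$ be homogeneous of degree $N$ in $X$ and let $(F,x)$ be
as in Lemma \ref{lem:fields}(ii). If the form $\Phi(F,X)$ is non-zero, there
are $\theta_1,\ldots,\theta_r\in\Theta$ with $0\le r\le N$ such that
$(\theta_r\cdots\theta_1\Phi)(F,x)\ne0$.
\end{lemma}

\begin{proof}
Let $r$ be the vanishing order of $\Phi$ at $(F,x)$. It is at most the
vanishing order of $\Phi(F,X)$ at $x$, so $r\le N$. Say $r\ge1$. The lowest
homogeneous term of the Taylor expansion of $\Phi$ at $(F,x)$ has a non-zero
derivative in some direction. By Lemma \ref{lem:fields}(ii) we may take this
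direction to be the value of some $\theta_1\in\Theta$. Then $\theta_1\Phi$
vanishes to order exactly $r-1$. We repeat this step until the order is $0$.
\end{proof}

\section{Completion of the Proof}
\label{sec:completion}

\begin{lemma}
\label{lem:product}
Let $\Psi\in\IQ[A,X]$ be homogeneous of degree $N$ in $X$, and suppose
$\Psi\in I^*(t^{(i)},c_i)$ for $1\le i\le s$. There is a constant $C$ with
the following property. Let $F$ and $x$ be defined over a number field $K$
with $\Psi(F,x)F_1(x)\cdots F_q(x)\ne0$. If $\eta\ge0$ and if
$v_1,\ldots,v_s$ are distinct places of $K$ with
$\lambda_{j,v_i}(x)\ge t^{(i)}_j\eta$ for all $i$ and $j$, then
\begin{equation*}
(c_1+\cdots+c_s)\,\eta\le Nh(x)+C(1+h(F)).
\end{equation*}
\end{lemma}

\begin{proof}
For all $i$ and $l$ we fix an identity
\begin{equation}
\label{eq:identity}
X_l^\nu\Psi=\sum_\alpha G_{i,l,\alpha}\mathbf F^\alpha .
\end{equation}
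The sum is over finitely many $\alpha$ with
$\sum_jt^{(i)}_jd_j\alpha_j\ge c_i$, and $G_{i,l,\alpha}\in\IQ[A,X]$ is
homogeneous in $X$ of degree $\nu+N-\sum_jd_j\alpha_j$.

Say $v=v_i$. By the definition of $\lambda_{j,v}$ and the hypothesis we have
\begin{equation*}
n_v\log\frac{|F_j(x)|_v}{|x|_v^{d_j}}\le-t_j^{(i)}d_j\eta
+n_v\log\bigl(\max\{1,|N_j|_v\}|F_j|_v\bigr).
\end{equation*}
We evaluate (\ref{eq:identity}) at $(F,x)$ for an $l$ with $|x_l|_v=|x|_v$.
The triangle inequality gives
\begin{equation*}
n_v\log\frac{|\Psi(F,x)|_v}{|x|_v^N}\le-c_i\eta+n_v\delta_v
+C'n_v\log\max\{1,|F_1|_v,\ldots,|F_q|_v\}.
\end{equation*}
The constants $C'$ and $\delta_v$ can be computed from $\Psi$ and the
identities (\ref{eq:identity}). Moreover, $\delta_v$ depends only on the
place of $\IQ$ below $v$ and vanishes for all but finitely many of these
places. If $v$ is not among the $v_i$, then the same bound holds without the
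term $-c_i\eta$, by the triangle inequality applied to $\Psi$ itself. We sum
over all places and use the product formula for $\Psi(F,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By a \emph{pattern} we mean a tuple of weights $t^{(1)},\ldots,t^{(s)}$ with
$s<q$, with coordinates in $q^{-2}\IZ$, and with
$\sum_i(|t^{(i)}|-1)\ge134n$. There are finitely many patterns. For each of
them we fix $\Phi,N,c_1,\ldots,c_s$ as in Lemma \ref{lem:universal}. These
data can be computed: we enumerate all candidates, together with identities
such as (\ref{eq:identity}), until we meet a valid one. We regard $\Phi$ as
a form in $X$ and choose one of its non-zero coefficients in $\IZ[A]$. Let
$\Delta$ be the product of these coefficients over all patterns.

Let $K,S,F,$ and $x$ be as in the theorem. We write $\Sigma$ for the
left-hand side of (\ref{eq:main}) and set
\begin{equation*}
\eta=h(x)+h(F)+\max_j\log N_j>0 .
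\end{equation*}
By (\ref{eq:decomp}) we have $\lambda_{j,v}(x)\le\eta$ and
$\Sigma\le q\eta$. This proves the theorem if $\#S\ge q$. So we assume
$\#S<q$. We may also assume $\Sigma>(\#S+135n)\eta$.

For $v\in S$ let $t_{v,j}\in[0,1]$ be the largest element of $q^{-2}\IZ$
that does not exceed $\lambda_{j,v}(x)/\eta$. We have rounded fewer than
$q^2$ numbers, so
\begin{equation*}
\sum_{v\in S}\Bigl(\sum_{j=1}^qt_{v,j}-1\Bigr)>135n-1\ge134n .
\end{equation*}
Let $v_1,\ldots,v_s$ be the places for which the bracket is positive. The
corresponding vectors $t^{(i)}=(t_{v_i,j})_j$ form a pattern. Let
$\Phi,N,c_1,\ldots,c_s$ be attached to it.

As $\Delta(F)\ne0$ we have $\Phi(F,X)\ne0$. Lemma \ref{lem:zero} provides
$\Psi=\theta_r\cdots\theta_1\Phi$ with $r\le N$ and $\Psi(F,x)\ne0$. By
Lemma \ref{lem:fields}(i) the polynomial $\Psi$ lies in all
$I^*(t^{(i)},c_i)$ and is homogeneous in $X$ of degree at most $2N$. It
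belongs to a finite computable set that depends only on
$n,d_1,\ldots,d_q$. Since $h(x)\le\eta$, Lemma \ref{lem:product} gives
\begin{equation*}
(c_1+\cdots+c_s-2N)\,\eta\le C(1+h(F)).
\end{equation*}
The first factor is positive by (\ref{eq:aux}). Hence
$\Sigma\le q\eta\le c\,(1+h(F))$ for a suitable effective $c$.
\end{proof}

To deduce Corollary \ref{cor:integral}, let $v\notin S$. Then $|F_j|_v\le1$,
$|x|_v\le1$, and $|F_j(x)|_v=1$. As $\lambda_{j,v}(x)\ge0$ we must have
$\lambda_{j,v}(x)=0$. By (\ref{eq:decomp}) the left-hand side of
(\ref{eq:main}) is at least $qh(x)$. The corollary follows because
$\#S+135n\le q-1$.

\section{On Runge's Condition}
\label{sec:runge}

This section contains the proof of Theorem \ref{thm:runge} and the examples
announced in the introduction. A coset is a translate of a subtorus of
$\IGm^r$. All varieties are defined over $\IQbar$, and degrees are taken in
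$\IP^r\supseteq\IGm^r$. We use two known results.

The first is the Bounded Height Theorem of Habegger \cite{HabBHC}; see also
K\"uhne \cite{Kuehne} for the following formulation. Let $Y\subseteq\IGm^r$
be an irreducible closed subvariety and let $0\le k\le r-\dim Y$. Remove
from $Y$ all irreducible closed subvarieties $Z$ that lie in a coset $Q$
with $\dim Z>\max\{0,\dim Q-k\}$. Then the remaining points of $Y$ that lie
in an algebraic subgroup of dimension at most $k$ have bounded height.

The second is due to Zilber \cite{Zilber}, see also Theorem 4.6 in
\cite{Kirby}. Given $r$ and $\delta$ there is a finite set $\mathcal J$ of
proper subtori of $\IGm^r$ with the following property. Let
$Y\subseteq\IGm^r$ be an irreducible closed subvariety of degree at most
$\delta$ and let $Q$ be a coset. Then each irreducible component of
$Y\cap Q$ of dimension greater than $\dim Y+\dim Q-r$ lies in a translate of
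a member of $\mathcal J$.

\begin{lemma}
\label{lem:tori}
Given $r,\delta,$ and $k$ there is a finite set $\mathcal T$ of subtori of
$\IGm^r$ of dimension at most $k$ with the following property. Let
$Y\subseteq\IGm^r$ be an irreducible closed subvariety of degree at most
$\delta$. If some curve in $Y$ lies in a coset of dimension at most $k$,
then some curve in $Y$ lies in a translate of a member of $\mathcal T$.
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ there is nothing to prove. We include in
$\mathcal T$ one subtorus $T$ of dimension $\min\{k,r\}$. Let $C$ be an
irreducible curve in $Y\cap Q$, where $Q$ is a coset with $\dim Q\le k$.

If $\dim Y>r-k$, then $Y\to\IGm^r/T$ has a fiber of positive dimension and
we are done. Otherwise $\dim Y+\dim Q-r\le0$. So $C$ lies in a translate
$gJ$ with $J\in\mathcal J$. The curve $g^{-1}C$ lies in a coset of dimension
at most $k$ inside $J$. It also lies in an irreducible component of
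$g^{-1}Y\cap J$, whose degree is bounded in terms of $\delta$ and $J$. We
apply the induction hypothesis to each of the finitely many tori $J$.
\end{proof}

Let $V,n,q,$ and $d_1,\ldots,d_q$ be as in Theorem \ref{thm:runge}. We write
$V_F$ for the locus in $V$ where no $F_j$ vanishes. The group
$\Lambda=\{a\in\IZ^q:\sum_ja_jd_j=0\}$ has rank $q-1$. Each $a\in\Lambda$
gives an invertible regular function $F^a$ on $V_F$.

\begin{lemma}
\label{lem:jets}
Let $a^{(1)},\ldots,a^{(2n-1)}\in\Lambda$ be linearly independent. For $F$
in a Zariski open and dense set, the map $V_F\to\IGm^{2n-1}$ with
coordinates $F^{a^{(i)}}$ is not constant on any curve.
\end{lemma}

\begin{proof}
Fix $x\in V$, say with $x_0\ne0$, and put $f_j=F_j/X_0^{d_j}$. The values
$f_j(x)$ and the differentials $df_j$ on the tangent space $T_xV$ depend
linearly on $F$ and can be prescribed arbitrarily. If $x\in V_F$, the
logarithmic differential of our map at $x$ is
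\begin{equation*}
\Bigl(\sum_ja_j^{(i)}\frac{df_j}{f_j(x)}\Bigr)_{i}\in
\mathrm{Hom}(T_xV,\IQbar^{2n-1}).
\end{equation*}
The $a^{(i)}$ are independent, so this expression is a smooth morphism in
$F$. The linear maps that are not injective form a subvariety of codimension
$(2n-1)-n+1=n$.

Now we let $x$ vary in $V$, which has dimension $n$. The set of pairs
$(F,x)$ with $x\in V_F$ at which the differential is not injective has
dimension at most that of the space of all $F$. So for general $F$ there are
only finitely many such $x$. If the map were constant on a curve, there
would be infinitely many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runge}]
Put $r=q-1$ and $k=q-2n$. Then $0\le k\le r-n$. A basis of $\Lambda$ defines
a morphism $\varphi:V_F\to\IGm^r$.

As $q>n$, general $F_1,\ldots,F_q$ have no common zero on $V$. With
$d=d_1\cdots d_q$, the forms $F_j^{d/d_j}$ then define a finite morphism
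$\psi:V\to\IP^{q-1}$, and $h(\psi(x))=d\,h(x)+O(1)$. The set $V_F$ is the
preimage of the standard torus in $\IP^{q-1}$. On $V_F$ the map $\psi$ is
$\varphi$ followed by a homomorphism of tori. So $\varphi$ is finite, and
the preimage under $\varphi$ of a set of bounded height has bounded height.
The image $Y=\varphi(V_F)$ is closed and irreducible of dimension $n$. Its
degree is at most some $\delta$ that does not depend on $F$.

Let $\mathcal T$ be as in Lemma \ref{lem:tori}. Each $T\in\mathcal T$ is
annihilated by $r-k=2n-1$ independent characters. By Lemma \ref{lem:jets},
for general $F$ no curve in $Y$ lies in a translate of $T$. We impose these
finitely many conditions; they are invariant under scaling the $F_j$. Then
no curve in $Y$ lies in a coset of dimension at most $k$.

It follows that nothing is removed from $Y$ in the Bounded Height Theorem.
Indeed, suppose $Z\subseteq Y\cap Q$ and $\dim Z>\max\{0,\dim Q-k\}$. We can
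map $Q$ onto a torus of dimension $\max\{0,\dim Q-k\}$ such that the fibers
are cosets of dimension at most $k$. One of these fibers contains a curve in
$Z$, which is impossible.

Let $x,K,$ and $S$ be as in the theorem. The group $\mathcal O_S^\times$ has
rank $\#S-1\le k$. So $\varphi(x)$ lies in an algebraic subgroup of
dimension at most $k$. Hence $h(x)$ is bounded independently of $K$ and $S$.
We also have $[K:\IQ]\le2\,\#S\le2q$, and finiteness follows from
Northcott's Theorem. The final assertion of the theorem is proved below.
\end{proof}

All our examples come from the next lemma.

\begin{lemma}
\label{lem:example}
Let $s\ge2$ and $b_1,\ldots,b_{s-1}\in\IZ$. Let
$F_1,\ldots,F_q\in\IZ[X_0,\ldots,X_n]$ be linear forms. Suppose that each of
them is congruent modulo $(X_2,\ldots,X_n)$ to $X_0$ or to some
$X_1-b_iX_0$. Then there are points $x$ of arbitrarily large height with the
following property. The coordinates of $x$ are integers in a number field
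with at most $s$ infinite places, and all $F_j(x)$ are units.
\end{lemma}

\begin{proof}
For $u\in\IZ$ let $\xi$ be a solution of
$(\xi-u)(\xi-b_1)\cdots(\xi-b_{s-1})=1$. It is an algebraic integer of
degree at most $s$, and all $\xi-b_i$ are units. We take
$x=(1,\xi,0,\ldots,0)$. As $\xi$ determines $u$ we obtain infinitely many
points. Their heights are unbounded by Northcott's Theorem.
\end{proof}

For these points, with $S$ the set of infinite places, the left-hand side of
(\ref{eq:main}) is at least $qh(x)$.

First let $q=ns$, take distinct $b_i$, and use each of the $s$ congruence
classes $n$ times. Any $n+1$ of the forms involve at least two classes. So
they are linearly independent if the coefficients of $X_2,\ldots,X_n$ are
general integers. Thus the coefficient $n\,\#S$ cannot be improved for
arbitrary hyperplanes in general position.

Second, let $q\ge2n$, $s=q-2n+2$, and $b_1=0$. We use the class of $X_0$ for
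$F_1,\ldots,F_n$, the class of $X_1$ for $F_{n+1},\ldots,F_{2n}$, and each
of the other $s-2$ classes once. We claim that these arrangements of
hyperplanes, together with their images under $\mathrm{SL}_{n+1}(\IZ)$, are
Zariski dense among all arrangements. In a general arrangement the first $n$
hyperplanes meet in a point and the next $n$ meet in another point. An
element of $\mathrm{SL}_{n+1}$ moves these points to $[0:1:0:\cdots:0]$ and
$[1:0:\cdots:0]$. After scaling, the forms then have the required shape,
with complex parameters. The claim follows because integer parameters are
Zariski dense, as is $\mathrm{SL}_{n+1}(\IZ)$ in $\mathrm{SL}_{n+1}$.

So every Zariski open and dense set of arrangements has a member with
infinitely many integral points for which $\#S\le q-2n+2$. This proves the
final assertion of Theorem \ref{thm:runge}. For the same points the
left-hand side of (\ref{eq:main}) is at least $(\#S+2n-2)h(x)$, and it does
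not change if the $F_j$ are scaled. Hence $135n$ cannot be replaced by a
number less than $2n-2$ in Theorem \ref{thm:main}.

\end{document}
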